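\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kb}{\overline{k}}
\numberwithin{equation}{section}

\title[The subspace theorem in subgeneral position]{A short proof of the subspace theorem for polynomials in subgeneral position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Quang's subspace theorem for homogeneous polynomials in subgeneral position with respect to a projective variety. The theorem is deduced from the linear subspace theorem by a dimension count, for which the Nullstellensatz and the Hilbert polynomial suffice. No Chow forms, initial ideals or replacement of hypersurfaces are needed.
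\end{abstract}

\maketitle

\section{Introduction}

Roth's theorem \cite{R} limits how well an algebraic number can be approximated by rational numbers. Schmidt's subspace theorem does the same for rational points approaching hyperplanes, and it has since been extended to hypersurfaces. To state these results we fix some notation.

Let $k$ be a number field and $M_k$ its set of places. For $v\in M_k$, let $|\cdot|_v$ be the absolute value in $v$ extending the ordinary or a standard $p$-adic absolute value of $\mathbb Q$. We fix an extension of it to $\kb$ and put $\|\cdot\|_v=|\cdot|_v^{[k_v:\mathbb Q_v]/[k:\mathbb Q]}$. For a vector or a polynomial, $\|\cdot\|_v$ means the maximum over the coordinates or coefficients. The height of $\x\in\P^m(k)$ and the Weil function of a homogeneous polynomial $Q\in\kb[x_0,\ldots,x_m]$ are
$$h(\x)=\sum_{v\in M_k}\log\|\x\|_v,\qquad
\lambda_{Q,v}(\x)=\log\frac{\|\x\|_v^{\deg Q}\,\|Q\|_v}{\|Q(\x)\|_v}.$$
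Throughout, $S$ is a finite subset of $M_k$. We use the linear subspace theorem in the following form.

\vskip0.2cm\noindent
\textbf{Theorem A} (Schmidt \cite{S72,S75}, Schlickewei \cite{Schl}; see \cite[Chapter 7]{BG} and \cite[Section 1]{EF2}). {\it Let $r\ge2$. For each $v\in S$, let $L_{v,1},\ldots,L_{v,r}$ be linearly independent linear forms in $\kb[y_1,\ldots,y_r]$. If $\epsilon>0$, then
$$\sum_{v\in S}\sum_{i=1}^r\log\frac{\|\y\|_v}{\|L_{v,i}(\y)\|_v}\le(r+\epsilon)h(\y)$$
for all $\y\in\P^{r-1}(k)$ outside finitely many hyperplanes.}

\begin{definition}
Let $V\subset\P^m$ be an irreducible projective variety of dimension $n$, and let $q>N\ge n$. Nonconstant homogeneous polynomials $Q_1,\ldots,Q_q\in\kb[x_0,\ldots,x_m]$, none vanishing identically on $V$, are in \emph{$N$-subgeneral position} with respect to $V$ if no $N+1$ of them have a common zero in $V(\kb)$. The case $N=n$ is called \emph{general position}.
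\end{definition}

General position was treated by Corvaja and Zannier for $V=\P^n$, by means of a filtration, and by Evertse and Ferretti for arbitrary $V$, by means of Chow weights.

\vskip0.2cm\noindent
\textbf{Theorem B} (see \cite{CZ1,EF2}). {\it Let $V$ be defined over $k$, of dimension $n\ge1$, and let $Q_1,\ldots,Q_q$ be in general position with respect to $V$. If $\epsilon>0$, then
$$\sum_{v\in S}\sum_{j=1}^q\frac{\lambda_{Q_j,v}(\x)}{\deg Q_j}\le(n+1+\epsilon)h(\x)$$
for all $\x\in V(k)$ outside a proper Zariski closed subset of $V$.}

\vskip0.2cm
For $N$-subgeneral position, Chen, Ru and Yan \cite{CRY} obtained this inequality with $N(n+1)$ in place of $n+1$. Quang then proved the following theorem, which contains both results. The purpose of this paper is to give a simpler proof of it.

\vskip0.2cm\noindent
\textbf{Main Theorem} (Quang \cite{Q1}). {\it Let $V\subset\P^m$ be an irreducible projective variety over $k$ of dimension $n\ge1$, and let $Q_1,\ldots,Q_q\in\kb[x_0,\ldots,x_m]$ be in $N$-subgeneral position with respect to $V$. If $\epsilon>0$, then
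$$\sum_{v\in S}\sum_{j=1}^q\frac{\lambda_{Q_j,v}(\x)}{\deg Q_j}\le\bigl((N-n+1)(n+1)+\epsilon\bigr)h(\x)$$
for all $\x\in V(k)$ outside a proper Zariski closed subset of $V$.}

\vskip0.2cm
(The statement in the arXiv version of \cite{Q1} reads ``general position'' and ``$\x\in\P^m(k)$''; the proof there shows that the above is meant.)

Quang replaces $N+1$ of the polynomials by $n+1$ linear combinations in general position, and then applies the estimates of Evertse and Ferretti for Chow and Hilbert weights \cite{EF1,EF2}. Later proofs use a refined estimate for Chow weights \cite{Q2}, or reduce to the Evertse--Ferretti theorem \cite{HR} or to its extension to closed subschemes \cite{HL}.

The work closest to ours is that of Ru and Wang. For $V=\P^n$ they use bases made of products of forms in a regular sequence \cite[Proposition 3.5]{RW1}. For arbitrary $V$ they bound Hilbert weights from below without Chow forms, by passing to initial ideals and partitioning the standard monomials into cones \cite[Lemma 2.1]{RW2}. With a further convexity argument they reach the constant $2N-n+1$ for divisors defined over $k$. When the coefficients lie in $\kb$, as they may here, Quang's constant cannot be lowered (Remark \ref{sharp}).

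Like the earlier authors, we apply Theorem A to bases of a space of forms of large degree, chosen so that the product of the basis elements is divisible by high powers of the $Q_j$. The hard step has been to bound these exponents from below. Our observation is that an obvious bound from \emph{above} is enough. Take any basis made of products of $N+1$ given polynomials $Q_j$ with factors of bounded degree. Linear independence bounds each of the $N+1$ exponents by a certain number $A$, and comparison of degrees shows that their sum is about $(n+1)A$. So together they fall short of $A$ by only about $(N-n)A$. This shortfall is made up by bases adapted to one polynomial at a time, a familiar device from \cite{CZ2,RV}. Theorem B is not used; it is reproved as the case $N=n$.

\section{Some auxiliary results}

Everything in this section is standard. Let $V$ and $Q_1,\ldots,Q_q$ be as in the Main Theorem. Replacing the $Q_j$ by powers, we may assume that they all have the same degree $d$. This changes the left side of the inequality by a constant, which will be absorbed at the end. We may also assume that $V$ is irreducible over $\kb$. Otherwise $V(k)$ lies in the intersection of the conjugate components of $V$, and there is nothing to prove.

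Let $R_t$ be the part of degree $dt$ of $\kb[x_0,\ldots,x_m]/I(V)$. Then $R=\bigoplus_{t\ge0}R_t$ is a domain, and the $Q_j$ are nonzero elements of $R_1$. Put
$$H(u)=\dim R_u,\qquad A(u)=H(0)+\cdots+H(u-1).$$
For large $u$, the function $H(u)$ is a polynomial of degree $n$ \cite[Theorem I.7.5]{Ha}. Hence
\begin{equation}\label{hilb}
H(u)\to\infty\quad\text{and}\quad\frac{uH(u)}{A(u)}\to n+1\qquad(u\to\infty).
\end{equation}
Let $\mathcal T$ be the set of subsets of $\{1,\ldots,q\}$ with $N+1$ elements. By the Nullstellensatz there is an integer $s\ge0$ such that
\begin{equation}\label{null}
R_t=\sum_{j\in T}Q_jR_{t-1}\qquad\text{for all }t>s\text{ and }T\in\mathcal T.
\end{equation}

For $\x\in V(k)$, $v\in S$ and $f\in R_t$ with $f(\x)\ne0$, write
$$\ell_v(f)=\log\frac{\|\x\|_v^{dt}}{\|f(\x)\|_v}.$$
We omit $\x$ from the notation, and all implied constants are independent of $\x$. We have $\ell_v(fg)=\ell_v(f)+\ell_v(g)$, and $\ell_v(g)$ is bounded below by the triangle inequality. Therefore
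\begin{equation}\label{div}
\ell_v(f)\le\ell_v(f')+O(1)\qquad\text{if $f$ divides $f'$ in $R$}.
\end{equation}
For a basis $B$ of $R_u$, let $\Pi(B)$ be the product of its elements.

\begin{lemma}\label{sub}
Let $u\ge1$ and let $\mathcal B$ be a nonempty finite set of bases of $R_u$. Then
$$\sum_{v\in S}\max_{B\in\mathcal B}\ell_v(\Pi(B))\le du\,(H(u)+1)\,h(\x)+O(1)$$
for all $\x\in V(k)$ outside a proper Zariski closed subset of $V$.
\end{lemma}

\begin{proof}
Choose monomials of degree $du$ which form a basis of $R_u$, and let $\y\in k^{H(u)}$ be the vector of their values at $\x$. Each $x_i^{du}$ is a linear combination of these monomials on $V$, so $\|\x\|_v^{du}\ll\|\y\|_v$ for $v\in S$. Also $\|\y\|_v\le\|\x\|_v^{du}$ for all $v$, so $h(\y)\le du\,h(\x)$.

A basis of $R_u$ is a system of $H(u)$ independent linear forms in $\y$. Apply Theorem A, with $\epsilon=1$, to each of the finitely many ways of assigning a member of $\mathcal B$ to every $v\in S$. This gives the inequality. Each exceptional hyperplane corresponds to a nonzero element of $R_u$, whose zeros form a proper closed subset of $V$.
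\end{proof}

\section{Proof of Main Theorem}

Fix an integer $u>s$, and write $H=H(u)$ and $A=A(u)$.

\begin{lemma}\label{key}
{\rm(a)} For each $j$ there is a basis $B_j$ of $R_u$ such that $Q_j^A$ divides $\Pi(B_j)$.

{\rm(b)} For each $T\in\mathcal T$ there are a basis $B_T$ of $R_u$ and integers $e_j$ $(j\in T)$ such that $\prod_{j\in T}Q_j^{e_j}$ divides $\Pi(B_T)$ and
$$0\le e_j\le A,\qquad\sum_{j\in T}e_j=(u-s)H.$$
\end{lemma}

\begin{proof}
For $0\ne b\in R_u$, let $\nu_j(b)$ be the largest $t\le u$ with $b\in Q_j^tR_{u-t}$. This subspace has dimension $H(u-t)$, since $R$ is a domain. So every basis $B$ of $R_u$ satisfies
\begin{equation}\label{count}
\sum_{b\in B}\nu_j(b)=\sum_{t=1}^u\#\bigl(B\cap Q_j^tR_{u-t}\bigr)\le\sum_{t=1}^uH(u-t)=A.
\end{equation}
Equality holds if $B$ is built by extending bases along the chain
$$Q_j^uR_0\subset Q_j^{u-1}R_1\subset\cdots\subset R_u.$$
This proves (a).

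By repeated use of \eqref{null}, the space $R_u$ is spanned by the products
$$g\prod_{j\in T}Q_j^{a_j},\qquad g\in R_s,\quad a_j\ge0,\quad\sum_{j\in T}a_j=u-s.$$
Choose any $H$ of these products which form a basis $B_T$, and let $e_j$ be the sum of their exponents $a_j$. Then $\sum_{j\in T}e_j=(u-s)H$, and $e_j\le A$ by \eqref{count}. This proves (b).
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem}]
Let $\mathcal B$ consist of the bases $B_j$ and $B_T$ of Lemma \ref{key}. Let $\x\in V(k)$ be a point at which no $\Pi(B)$ with $B\in\mathcal B$ vanishes; then no $Q_j$ vanishes there either. For $v\in S$ put
$$\Lambda_v=\frac1A\max_{B\in\mathcal B}\ell_v(\Pi(B)).$$

Let $T\in\mathcal T$ index the $N+1$ largest of the numbers $\ell_v(Q_j)$. By \eqref{null}, each $x_i^{d(s+1)}$ lies in $\sum_{j\in T}Q_jR_s$, whence $\|\x\|_v^d\ll\max_{j\in T}\|Q_j(\x)\|_v$. Thus $\min_{j\in T}\ell_v(Q_j)\le O(1)$, and so $\ell_v(Q_j)\le O(1)$ for all $j\notin T$. Next, Lemma \ref{key} and \eqref{div} give
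$$\ell_v(Q_j)\le\Lambda_v+O(1)\quad(j\in T),\qquad
\sum_{j\in T}\frac{e_j}{A}\,\ell_v(Q_j)\le\Lambda_v+O(1).$$
The constants can be taken independent of $T$, as $\mathcal T$ is finite. Since $1-e_j/A\ge0$, we obtain
\begin{align*}
\sum_{j=1}^q\lambda_{Q_j,v}(\x)
&\le\sum_{j\in T}\frac{e_j}{A}\,\ell_v(Q_j)+\sum_{j\in T}\Bigl(1-\frac{e_j}{A}\Bigr)\ell_v(Q_j)+O(1)\\
&\le\Bigl(N+2-\frac{(u-s)H}{A}\Bigr)\Lambda_v+O(1),
\end{align*}
where the coefficient of $\Lambda_v$ is at least $1$. Summing over $v\in S$ and applying Lemma \ref{sub}, we find that
$$\sum_{v\in S}\sum_{j=1}^q\frac{\lambda_{Q_j,v}(\x)}{d}
\le\Bigl(N+2-\frac{(u-s)H}{A}\Bigr)\frac{u(H+1)}{A}\,h(\x)+O(1)$$
outside a proper closed subset of $V$.

By \eqref{hilb}, the coefficient of $h(\x)$ tends to $(N-n+1)(n+1)$ as $u\to\infty$. Choose $u$ so that it is within $\epsilon/2$ of this limit. By Northcott's theorem, $V(k)$ has only finitely many points of height below a given bound. So the term $O(1)$ is at most $\frac\epsilon2h(\x)$ except at finitely many points, and we add these to the exceptional set.
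\end{proof}

\begin{remark}\label{sharp}
The usual example from Dirichlet's principle shows that the constant is optimal. Take $k=\mathbb Q$, $S=\{\infty\}$, $V=\P^n$, $\alpha=2^{1/(n+1)}\in\mathbb R$ and $L=\sum_{i=0}^n\alpha^ix_i$. The $N+1$ forms
$$L,\ L^2,\ \ldots,\ L^{N-n+1},\ x_1,\ \ldots,\ x_n$$
have no common zero. Identify $\mathbb Z^{n+1}$ with the ring $\mathbb Z[\alpha]$ by means of $L$. Dirichlet's principle gives $\xi\in\mathbb Z^{n+1}$ with $\|\xi\|$ arbitrarily large and $|L(\xi)|\ll\|\xi\|^{-n}$.

Let $G$ be any nonzero form divisible by $x_1\cdots x_n$. For each $\xi$, the map $\gamma\mapsto G(\gamma\xi)$ is a nonzero form of degree $\deg G$, so it is nonzero at some $\gamma$ in the finite set $\{1,\ldots,1+\deg G\}^{n+1}$. The point $\x=\gamma\xi$ then satisfies $G(\x)\ne0$, $\|\x\|\asymp\|\xi\|$ and $|L(\x)|\ll\|\x\|^{-n}$. At this point the left side in the Main Theorem is at least $(N-n+1)(n+1)\log\|\x\|-O(1)$, while $h(\x)\le\log\|\x\|$. Hence no smaller constant is valid outside $\{G=0\}$.
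\end{remark}

\end{document}
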